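# The lottery society in the Lucas–Moll model: sharp asymptotics, a $\log^2 t$ delay, and the exact threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Novikov, Roquejoffre and Ryzhik located the median and learning fronts of the Lucas–Moll system up to $o(t)$, for the search function $\alpha(s)=\alpha_1\sqrt s$ with $\alpha_1<\kappa$. We treat general search functions and all values of $\alpha(1)$. For $\alpha(1)<\kappa$ we locate both fronts up to $o(1)$ and prove convergence to the Fisher–KPP wave, with a rate. For $\alpha(1)=\kappa$ we do the same, and find that the fronts are delayed by $\frac{\rho-\kappa}{4\kappa}\log^2t$ to leading order. For $\alpha(1)>\kappa$ the two fronts stay a bounded distance apart. A lottery society therefore forms if and only if $\alpha(1)\le\kappa$.

## 1. Introduction

### The model

Let $\rho>\kappa>0$. The Lucas–Moll model of knowledge diffusion [LM, ABLLM], in the derivative formulation of [PR, BNRR], is the following system on $(0,T)\times\mathbb R$:

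$$
\begin{aligned}
&F_t=\kappa F_{xx}+F\int_{-\infty}^x\alpha(s)(-F_y)\,dy,\\
&w_t+\kappa w_{xx}+2\kappa w_x+(\rho-\kappa)(1-s-w)-\alpha(s)Fw=0,\\
&s=s_m(I),\qquad I(t,x)=\frac1{\rho-\kappa}\int_x^\infty e^{y-x}wF\,dy .
\end{aligned}\tag{1.1}
$$

Here $F(t,x)$ is the fraction of agents with log-productivity above $x$. The fraction of time spent searching, $s_m(I)$, maximizes $1-s+\alpha(s)I$ over $s\in[0,1]$. We assume throughout that

$$
\alpha\in C[0,1]\cap C^1(0,1]\ \text{ is strictly concave},\quad \alpha(0)=0,\quad \alpha'(0^+)=\infty,\quad\alpha'(1)>0 .
$$

This covers $\alpha_1s^k$ for every $k\in(0,1)$. Put $\alpha_1=\alpha(1)$ and $I_c=1/\alpha'(1)$. The initial datum $F_0$ is nonincreasing, equal to $1$ for $x<-L$ and to $0$ for $x>L$.

The *median front* $\eta_m$, the *learning front* $\eta_\ell$ and the *fraction of producers* $\Pi$ are defined by

$$
F(t,\eta_m(t))=\tfrac12,\qquad I(t,\eta_\ell(t))=I_c,\qquad \Pi(t)=F(t,\eta_\ell(t)).
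$$

Agents behind $\eta_\ell$ have $s=1$ and produce nothing. A *lottery society* is a solution for which $\eta_\ell-\eta_m\to\infty$.

### Previous results

Traveling waves, or balanced growth paths, were constructed by Papanicolaou, Ryzhik and Velcheva [PRV] and by Porretta and Rossi [PR]. They can exist only if $\alpha_1>\kappa$ [PR].

The best long-time result I know for (1.1) is the main theorem of Berestycki, Novikov, Roquejoffre and Ryzhik [BNRR]. It states that if $\alpha(s)=\alpha_1\sqrt s$, $\alpha_1<\kappa$, and $w(T,\cdot)$ increases from $0$ to $1$, then

$$
\eta_m(t)=2\sqrt{\kappa\alpha_1}\,t+o(t),\qquad \eta_\ell(t)=(\kappa+\alpha_1)t+o(t).
$$

That paper leaves open general $\alpha$, convergence of the profile, and the range $\alpha_1\ge\kappa$. It announces forthcoming partial results on the last question, which I have not seen.

For the uncoupled Fisher–KPP equation, the logarithmic delay and the convergence to a wave in the delayed frame are due to Bramson [Br]. Nolen, Roquejoffre and Ryzhik [NRR] gave a PDE proof.

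### New results

The substitution $(t,\alpha,\rho,I)\to(\kappa t,\alpha/\kappa,\rho/\kappa,\kappa I)$ reduces (1.1) to $\kappa=1$. **From now on $\kappa=1$**, and

$$
r=\rho-1>0,\qquad\lambda=\sqrt{\alpha_1}.
$$

Let $T\in(2,\infty]$. A *solution* is a pair $F,w$ with values in $[0,1]$ that solves (1.1), classically or in $W^{2,1}_{p,\rm loc}$ for all $p<\infty$, with $F(t,\cdot)$ nonincreasing and $F(t,\cdot)\to F_0$ in $L^1_{\rm loc}$ as $t\to0$. No terminal condition is imposed. This class contains the solutions considered in [BNRR], by Proposition 3.1 there. As in that paper, the results are a priori statements about every solution.

The positive constants $c,C,t_0$, and those implicit in $O(\cdot)$, depend only on $\alpha,r,L$. In particular, they do not depend on $T$ or on the terminal data. We set $e^{-r(T-t)}=0$ if $T=\infty$.

Let $\Phi$ be the minimal Fisher–KPP wave, that is, the decreasing solution of $\Phi''+2\Phi'+\Phi(1-\Phi)=0$ joining $1$ to $0$. We normalize it as in [NRR], so that

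$$
\Phi(z)=(z+k_0)e^{-z}+O(z^2e^{-2z})\quad(z\to\infty),\qquad 1-\Phi(z)=O(e^{(\sqrt2-1)z})\quad(z\to-\infty).\tag{1.2}
$$

The constant $k_0$ is universal. The first error term follows from $(e^z\Phi)''=e^z\Phi^2$.

**Theorem 1 (below the threshold).** *Let $\alpha_1<1$. For every solution there are $x_\infty,y_\infty\in[-C,C]$ such that, with*

$$
X(t)=2\lambda t-\frac3{2\lambda}\log t+x_\infty ,
$$

*we have for $t_0\le t\le T-1$*

$$
\sup_x\big|F(t,x)-\Phi(\lambda(x-X(t)))\big|+\big|\eta_m(t)-X(t)-\lambda^{-1}\Phi^{-1}(\tfrac12)\big|\le Ct^{-1/7},\tag{1.3}
$$

$$
\eta_\ell(t)=(1+\alpha_1)t+y_\infty+O\big(e^{-ct}+e^{-r(T-t)}\big),\tag{1.4}
$$

$$
c\le \sqrt t\,e^{(1-\alpha_1)^2t/4}\,\Pi(t)\le C .\tag{1.5}
$$

**Theorem 2 (at the threshold).** *Let $\alpha_1=1$ and set*

$$
K=k_0+\int_0^1\log\frac{2\alpha'(\sigma)}r\,d\sigma .
$$

*For every solution there is $x_\infty\in[-C,C]$ such that, for $t_0\le t\le T-1$, estimate (1.3) holds with*

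$$
X(t)=2t-\frac r4\log^2t-\frac{3+rK}2\log t+x_\infty .
$$

*Moreover,*

$$
\eta_\ell(t)=X(t)+\log\frac{2\alpha'(1)t}r+O\big(t^{-1/7}+e^{-r(T-t)}\big),\tag{1.6}
$$

$$
\Pi(t)=\frac r{2\alpha'(1)t}\Big(\log\frac{2\alpha'(1)t}r+k_0\Big)\Big(1+O\big(t^{-1/7}+e^{-r(T-t)}\big)\Big).\tag{1.7}
$$

The coefficient of $\log^2t$ does not depend on the shape of $\alpha$. In the original units it is $-(\rho-\kappa)/(4\kappa)$.

**Theorem 3 (above the threshold).** *Let $\alpha_1>1$. For every solution and $1\le t\le T-1$,*

$$
|\eta_\ell(t)-\eta_m(t)|\le C,\qquad \Pi(t)\ge c,\qquad (2+c)t-C\le\eta_m(t)\le(2\lambda-c)t+C .
$$

*If $T=\infty$ and the aggregate search rate $\Lambda(t)=\int\alpha(s)(-F_x)\,dx$ has a time average $\bar\Lambda=\lim_{t\to\infty}t^{-1}\int_0^t\Lambda$, then $\eta_m(t)/t\to2\sqrt{\bar\Lambda}$.*

The last assertion shows that a balanced growth path can be the limit of a solution only if its speed is $2\sqrt\Lambda$. This is the criticality relation conjectured in [ABLLM]; see also [PR]. I do not prove that solutions converge to a balanced growth path when $\alpha_1>1$.

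### Method

The forward equation is a Fisher–KPP equation whose growth rate at the leading edge is lowered by the *search deficit* $\varepsilon(t)=\alpha_1-\Lambda(t)$. A likelihood-ratio comparison with the Gaussian bounds $\varepsilon$ (Section 3). A log-concave companion solution gives a uniform tail bound (Section 4). A quantitative version of the matching argument of [NRR] then locates the wave in terms of $\int_0^t\varepsilon$ (Section 6). At the threshold we find $\varepsilon(t)\sim r\log t/(2t)$, which produces the $\log^2t$ term.

## 2. Notation and elementary facts

Let $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$, $\psi=-F_x$ and $a=\alpha(s)$. The function $s_m$ is continuous and nondecreasing, and $e^xI$ is nonincreasing in $x$. Hence $a$ is nonincreasing in $x$. Set

$$
b=\int_{-\infty}^xa\psi,\qquad h=\int_x^\infty a\psi,\qquad j=\int_{-\infty}^x(\alpha_1-a)\psi,
$$

$$
\varepsilon(t)=\int_{\mathbb R}(\alpha_1-a)\psi,\qquad D(t)=\int_0^t\varepsilon .
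$$

Then $F_t=F_{xx}+bF$ with $0\le b\le\alpha_1$, and

$$
b=\alpha_1-\varepsilon-h=\alpha_1(1-F)-j,\qquad 0\le j\le\varepsilon\le\alpha_1\Pi,\qquad (\alpha_1F-\varepsilon)_+\le h\le\alpha_1F.\tag{2.1}
$$

By comparison, for every $\mu>0$,

$$
G_t*F_0(x)\le F(t,x)\le\exp\big(-\mu(x-L)+(\mu^2+\alpha_1)t-D(t)\big).\tag{2.2}
$$

The mean productivity $E(t)=\int e^x\psi\,dx=\int e^xF\,dx$ satisfies

$$
E'=(1+\alpha_1-\varepsilon)E-\int e^xhF\,dx,\qquad 1\le \frac{E'}E\le1+\alpha_1,\qquad|\log E(0)|\le L.\tag{2.3}
$$

Since $w\le1$, and since $1-s+\alpha(s)I\ge1$ at the maximizer,

$$
rI+F\le\int_x^\infty e^{y-x}\psi\,dy\le Ee^{-x},\qquad s\le\alpha_1I.\tag{2.4}
$$

We also need a same-time Harnack inequality, of the type used in [BHR]. For $t\ge1$,

$$
F(t,x+z)\ge e^{-2\alpha_1-z^2/2}F(t,x)^2.\tag{2.5}
$$

To see this, let $Y=G_1*F(t-1,\cdot)$, so that $Y\le F(t,\cdot)\le e^{\alpha_1}Y$. The Cauchy–Schwarz inequality and $F^2\le F$ give

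$$
Y(x)^2\le Y(x+z)\int \frac{G_1(y)^2}{G_1(y+z)}\,dy=e^{z^2/2}Y(x+z).
$$

## 3. The learning front and the fraction of producers

The next lemma contains all that we use about the backward equation. The idea of comparing $\eta_\ell$ with a functional of $F$ alone comes from [BNRR, §3.7].

**Lemma 3.1.** *Let $\theta=\min(1,r/(2\alpha_1))$. For $0<t<T$,*

$$
1-w(t,x)\le C\,(E(t)e^{-x})^\theta+e^{-r(T-t)}.\tag{3.1}
$$

*There is $C_0=C_0(\alpha,r,L)$ such that*

$$
|\eta_\ell(t)-\log E(t)|\le C_0\qquad(1\le t\le T-1).\tag{3.2}
$$

*Proof.* Let $\mathcal M=-\partial_t-\partial_x^2-2\partial_x+r$ and $Y=(Ee^{-x})^\theta$. By (2.4),

$$
\mathcal M(1-w)=rs+aFw\le(r+\alpha_1)\min(1,Ee^{-x})\le(r+\alpha_1)Y.
$$

By (2.3), $\mathcal MY\ge(r-\theta\alpha_1+\theta-\theta^2)Y\ge rY/2$. Also $\mathcal Me^{-r(T'-t)}=0$. Apply the comparison principle backward from a time $T'<T$ and let $T'\to T$. This gives (3.1).

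In particular $I>0$. Thus $I(t,\cdot)$ decreases strictly from $\infty$ to $0$, and $\eta_\ell$ is well defined.

Write $n=\log E(t)$. The bound $\eta_\ell\le n+C$ follows from (2.4). For $t\le T-1$, (3.1) gives a constant $R\ge1$ such that $w\ge c$ on $x\ge n+R$. We claim that

$$
\int_{n+R}^\infty e^{y-n}F\,dy\ge c .
$$

The integral over $\mathbb R$ equals $1$, and the integral over $(-\infty,n-1)$ is at most $1/e$. If the displayed integral is less than $1/4$, then the integral over $(n-1,n+R)$ exceeds $1/4$, so $F(t,n-1)\ge e^{-R}/4$. Then (2.5) gives $F(t,n+R+1)\ge c$, and the claim follows.

Therefore $I(t,x)\ge ce^{n-x}$ for $x\le n+R$, which gives $\eta_\ell\ge n-C$. ∎

**Lemma 3.2.** *The function $x\mapsto\psi(t,x)/G_t(x+L)$ is positive and nondecreasing. Consequently, if $v>0$ and $x+L\le2vt$, then*

$$
E(t)e^{-x}\ge vF(t,x)\int_0^\infty e^{(1-v)z-z^2/4t}\,dz.\tag{3.3}
$$

*Proof.* We have $\psi_t=\psi_{xx}+q\psi$, where $q=b-aF$ is bounded and nondecreasing in $x$. The initial datum $\psi_0=-F_0'$ is a probability measure on $[-L,L]$. The Feynman–Kac formula gives

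$$
\psi(t,x)=\int G_t(x-y)\,\mathbb E\exp\Big(\int_0^tq\big(\tau,\,y+\tfrac\tau t(x-y)+\beta_\tau\big)\,d\tau\Big)\,\psi_0(dy),
$$

where $\beta$ is the Brownian bridge from $0$ to $0$ with variance $2\tau(t-\tau)/t$. The expectation is nondecreasing in $x$. So is $G_t(x-y)/G_t(x+L)$ when $y\ge-L$. This proves the first assertion.

If $x+L\le2vt$, it follows that $\psi(t,x+z)e^{vz+z^2/4t}$ is nondecreasing in $z$. A nondecreasing likelihood ratio implies stochastic domination. Hence

$$
\frac{Ee^{-x}}{F(t,x)}\ge\frac{\int_0^\infty e^z\psi(t,x+z)\,dz}{\int_0^\infty\psi(t,x+z)\,dz}\ge\frac{\int_0^\infty e^{(1-v)z-z^2/4t}\,dz}{\int_0^\infty e^{-vz-z^2/4t}\,dz}.
$$

The last denominator is at most $1/v$. ∎

**Corollary 3.3.** *If $\alpha_1\le1$ and $1\le t\le T-1$, then*

$$
\varepsilon(t)\le\Pi(t)\le Ct^{-1/2}e^{-(1-\alpha_1)^2t/4}.\tag{3.4}
$$

*Proof.* By (2.3) and (3.2), we may apply (3.3) at $x=\eta_\ell$ with $v=(1+\alpha_1)/2+C/t$. The left side is at most $e^{C_0}$. The interval $0\le z-(1-\alpha_1)t\le\sqrt t$ contributes at least $c\sqrt t\,e^{(1-\alpha_1)^2t/4}$ to the integral. ∎

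## 4. A uniform tail bound

**Proposition 4.1.** *The estimate*

$$
F(t,\eta_m(t)+z)\le C_\mu e^{-\mu z}\qquad(z\in\mathbb R,\ 1\le t\le T-1)\tag{4.1}
$$

*holds for every $\mu\in(0,1)$ if $\alpha_1=1$, and for some $\mu=\mu(\alpha,r,L)>1$ if $\alpha_1>1$.*

*Proof.* **Step 1: a log-concave companion.** Since $\psi>0$, we may define $\tilde a(t,u)$ for $u\in(0,1)$ by $\tilde a(t,F(t,x))=a(t,x)$. This function is continuous, nondecreasing in $u$, and takes values in $[0,\alpha_1]$. Put

$$
g(t,u)=\int_u^1\tilde a(t,u')\,du',\qquad f(t,u)=u\,g(t,u).
$$

Then $F$ solves the *local* equation $F_t=F_{xx}+f(t,F)$. Here $|f_u|\le\alpha_1$ and $f(t,0)=f(t,1)=0$. Let $H$ solve the same equation with $H(0,\cdot)=\mathbf 1_{x<0}$. It is nonincreasing in $x$, and by comparison

$$
H(t,x+L)\le F(t,x)\le H(t,x-L).\tag{4.2}
$$

We claim that $H(t,\cdot)$ is log-concave. We use the splitting argument of Brascamp and Lieb [BL].

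Convolution with $G_t$ preserves log-concavity. In the variable $\zeta=\log u$, the reaction flow is $\dot\zeta=g(t,e^\zeta)$. The derivative of its flow map is

$$
\exp\Big(-\int \tilde a(\tau,u(\tau))\,u(\tau)\,d\tau\Big).
$$

This is positive, and it is nonincreasing in the initial value because trajectories are ordered. The flow map is therefore increasing and concave in $\zeta$, so the reaction flow also preserves log-concavity.

Since $f$ is bounded and uniformly Lipschitz in $u$, the Lie–Trotter products of the two flows converge pointwise to $H$ for $t>0$. This proves the claim.

**Step 2: parameters.** If $\alpha_1=1$, fix $\bar\nu\in(\mu,1)$. If $\alpha_1>1$, fix $\bar\nu\in(1,\lambda)$. Choose $\delta,u_1\in(0,1/2)$ such that

$$
\gamma:=\alpha_1(1-u_1)-\bar\nu^2(1+\delta)>0.
$$

Next choose $\nu\le\bar\nu$ and $R>0$ such that

$$
u_1e^{-2\nu L}\int_0^Re^{(1-\nu)z}\,dz\ge e^{C_0}.\tag{4.3}
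$$

If $\alpha_1=1$, take $\nu=\bar\nu$ and $R$ large. If $\alpha_1>1$, take $R$ large, then $\nu>1$ close to $1$, and fix $\mu\in(1,\nu)$.

Finally, choose $u_0>0$ so small that

$$
u_0\le u_1e^{-\nu(R+2L)},\qquad\alpha_1u_0\le\delta\gamma,\qquad -H_x(1,x)\ge\nu H(1,x)\ \text{ whenever }H(1,x)\le u_0 .
$$

The last condition can be met independently of the solution. Indeed, $H(1,\cdot)$ lies between $G_1*\mathbf 1_{x<0}$ and $e^{\alpha_1}G_1*\mathbf 1_{x<0}$. So $H(1,x)\le u_0$ forces $x$ to be large. Log-concavity then gives

$$
-(\log H)_x(1,x)\ge \frac1x\log\frac{H(1,0)}{H(1,x)}\ge \frac x4-\frac Cx.
$$

**Step 3: a lower bound on the slope.** Put

$$
p(u)=\nu u\big(1-(u/u_0)^\delta\big),\qquad P=-H_x,\qquad Z=P-p(H).
$$

The function $Z$ is analogous to the shape defect function of [AHR]. We have $Z(1,\cdot)\ge0$, and we show that $Z\ge0$ for $1\le t\le T-1$.

Suppose that $Z(t,x)<0$. Then $H(t,x)<u_0$ and $P<\nu H$ at $(t,x)$. By log-concavity, $P\le\nu H$ on all of $(-\infty,x]$.

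Define $x_1$ by $F(t,x_1)=u_1$, so that $H(t,x_1-L)\ge u_1$ by (4.2). Since $H(t,x)<u_1e^{-\nu(R+2L)}$, we must have $x>x_1+L+R$. Therefore

$$
F(t,x_1+z)\ge H(t,x_1+L+z)\ge u_1e^{-\nu(z+2L)}\qquad(0\le z\le R).
$$

By (4.3), $E(t)\ge e^{x_1+C_0}$, and (3.2) gives $\eta_\ell(t)\ge x_1$. Thus $\tilde a(t,\cdot)=\alpha_1$ on $[u_1,1)$. We conclude that

$$
g(t,H)\ge\alpha_1(1-u_1)\quad\text{on }\{Z<0\}.\tag{4.4}
$$

A direct computation gives $Z_t-Z_{xx}=f_uP-p'f+p''P^2$. On $\{Z<0\}$ we have $0\le P<p$ and $p''<0$. Write $\sigma=(H/u_0)^\delta\in(0,1)$, so that $H\le u_0\sigma$. Using (4.4), we obtain on this set

$$
\begin{aligned}
Z_t-Z_{xx}-f_uZ&\ge f_up-p'f+p''p^2\\
&=\nu H\big[\delta\sigma g-\tilde aH(1-\sigma)-\nu^2\delta(1+\delta)\sigma(1-\sigma)^2\big]\\
&\ge\nu H\sigma\,(\delta\gamma-\alpha_1u_0)\ge0 .
\end{aligned}
$$

By parabolic regularity, $Z$ is bounded for $t\ge1$ and lies in $W^{2,1}_{2,\rm loc}$. Its negative part is therefore a bounded weak subsolution of $Y_t=Y_{xx}+\alpha_1Y$ that vanishes at $t=1$. Hence $Z\ge0$.

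Since $\mu<\nu$, there is a constant $u_2\in(0,u_0)$ such that $-H_x\ge\mu H$ wherever $H\le u_2$.

**Step 4: centering at the median.** Let $t_*=(4/\alpha_1)\log(1/(2u_2))$. For $t\le1+t_*$, (4.1) follows from (2.2), which also gives $\eta_m\ge-L$.

For $t>1+t_*$, put $t'=t-t_*$ and define $x_2$ by $H(t',x_2)=u_2$. Step 3 and (4.2) give $F(t',x)\le e^{-\mu(x-x_2-L)}$ for all $x$. Since $b\le\alpha_1$, it follows that

$$
F(t,x)\le C_\mu e^{-\mu(x-x_2)}.\tag{4.5}
$$

On the other hand, $F(t',\cdot)\ge u_2$ on $(-\infty,x_2-L]$, so $E(t')\ge u_2e^{x_2-L}$. Since $E$ increases, (3.2) gives $\eta_\ell\ge x_2-C_1$ throughout $[t',t]$, for a constant $C_1\ge L$. During that time $F$ solves $F_t=F_{xx}+\alpha_1F(1-F)$ on $x<x_2-C_1$.

Let $x_3=x_2-C_1-\pi/\lambda$. The function

$$
u_2\,e^{\alpha_1(\tau-t')/4}\cos\big(\lambda(x-x_3)/2\big),\qquad |x-x_3|\le\pi/\lambda,\quad t'\le\tau\le t,
$$

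is at most $1/2$, and is therefore a subsolution of this equation. It lies below $F$ on the parabolic boundary, and it equals $1/2$ at $(t,x_3)$. Hence $\eta_m(t)\ge x_3$. Together with (4.5), this proves (4.1). ∎

## 5. Proof of Theorem 3

Since $\mu>1$ in (4.1), we have $\frac12e^{\eta_m}\le E\le Ce^{\eta_m}$. By (3.2), $|\eta_\ell-\eta_m|\le C$. By (2.5), $\Pi(t)\ge F(t,\eta_\ell+1)\ge c$.

**Upper bound on $\eta_m$.** For $x\ge\eta_\ell+1$ we have $I\le I_c/e$. Thus

$$
\varepsilon(t)\ge\big[\alpha_1-\alpha(s_m(I_c/e))\big]F(t,\eta_\ell+1)\ge c_1
$$

for a constant $c_1\in(0,\alpha_1)$. Applying (2.2) with $\mu=\sqrt{\alpha_1-c_1}$ gives $\eta_m(t)\le2\sqrt{\alpha_1-c_1}\,t+C$.

**Lower bound on $\eta_m$.** Suppose that $\eta_m(t)+L\le2(1+\delta)t$ at a time $t\ge\delta^{-2}$. Then (3.3) at $x=\eta_m$ gives

$$
C\ge\tfrac12\int_0^{1/\delta}e^{-\delta z-z^2/4t}\,dz\ge \frac{e^{-5/4}}{2\delta}.
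$$

This is false for a small constant $\delta>0$. For $t\le\delta^{-2}$ we use $\eta_m\ge-L$.

**The speed.** Let $T=\infty$, and suppose that $\omega(t)=\int_0^t(\Lambda-\bar\Lambda)$ is $o(t)$. Optimizing $\mu$ in (2.2) gives $\limsup\eta_m/t\le2\sqrt{\bar\Lambda}$. In particular $\bar\Lambda>1$.

Let $Y$ solve $Y_t=Y_{xx}+Y(\bar\Lambda-\alpha_1Y)$ with $Y(0,\cdot)=F_0$. Fix $t$ and put $\omega_*=\max_{[0,t]}|\omega|$, which is $o(t)$. Consider on $[0,t]$ the equation

$$
u_\tau=u_{xx}+u(\Lambda(\tau)-\alpha_1u).
$$

The function $e^{\omega(\tau)-\omega_*}Y$ is a subsolution, and $F$ is a supersolution by (2.1). Hence $F(t,\cdot)\ge e^{-2\omega_*}Y(t,\cdot)$.

For $0<v<2\sqrt{\bar\Lambda}$, the classical spreading theorem [AW] gives $Y(t,vt)\to\bar\Lambda/\alpha_1$. So $F(t,vt)\ge e^{-o(t)}$, and (4.1) yields $\eta_m(t)\ge vt-o(t)$. ∎

## 6. Convergence to the wave for $\alpha_1\le1$

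In this section $\alpha_1\le1$, and all times are at most $T-1$. We write $O(t^{p+})$ for a quantity bounded by $C_\gamma t^{p+\gamma}$ for every $\gamma>0$ and $t\ge1$. Define

$$
U(t,y)=e^{\lambda y+D(t)}F(t,2\lambda t+y),\qquad U_0=U(0,\cdot),\qquad N(t)=\int U\,dy .
$$

By (2.1), and by (2.2) with $\mu=\lambda$,

$$
U_t=U_{yy}-k,\qquad k=h(t,2\lambda t+y)\,U,\qquad 0\le k\le VU,\tag{6.1}
$$

where $V(y)=\alpha_1\min(1,e^{-\lambda(y-L)})$. In particular $U\le G_t*U_0\le C$, and

$$
U(t,y)\le Ce^{-(y-L)^2/4t}\qquad(y\ge L,\ t\ge1).\tag{6.2}
$$

Let $\chi$ solve $\chi''=V\chi$ with $\chi=e^{\lambda y}$ for $y\le L$. This function is positive and increasing. Since $\int_L^\infty yV\,dy<\infty$, Gronwall's inequality shows that $\chi'$ is bounded, so $\chi\le C(1+y_+)$. By (6.1), $\int\chi U\,dy$ is nondecreasing in $t$. Therefore

$$
\int(1+y_+)\,U(t,y)\,dy\ge c.\tag{6.3}
$$

### 6.1. The accumulated deficit

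**Lemma 6.1.** $D(t)=O(t^{0+})$.

*Proof.* If $\alpha_1<1$, then $D$ is bounded by (3.4). Let $\alpha_1=1$. By (6.2), the range $y\ge Ct$ contributes at most half of the lower bound in (6.3) when $C$ is large. Hence $c/t\le N(t)\le C$ for $t\ge1$.

Here $N=e^{D-2t}E$, so (2.3) gives $-N'/N=E^{-1}\int e^xhF\,dx$. For $t\ge t_0$ we have $\varepsilon\le1/4$ by (3.4), and then $h\ge1/4$ on $x\le\eta_m$ by (2.1). Using (3.2) and (4.1), we get for every $\mu\in(0,1)$

$$
-\frac{N'}N\ge\frac{e^{\eta_m}}{8E}\ge ce^{-(\eta_\ell-\eta_m)}\ge c_\mu\Pi^{1/\mu}\ge c_\mu\varepsilon^{1/\mu}.
$$

Thus $\int_{t_0}^t\varepsilon^{1/\mu}\le C_\mu\log(2t)$. Hölder's inequality gives $D(t)\le C+C_\mu t^{1-\mu}\log^\mu(2t)$, and $\mu$ may be taken arbitrarily close to $1$. ∎

### 6.2. The diffusive zone

**Lemma 6.2.** *If $T-1\ge t_0$, there is $M\in[c,C]$ such that, uniformly in $y\in\mathbb R$,*

$$
U(t,y)=Mt^{-3/2}y_+e^{-y^2/4t}+O(t^{-3/2+}),\qquad N(t)=2Mt^{-1/2}+O(t^{-1+}).\tag{6.4}
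$$

*Proof.* Let $G^D_t(y,z)=G_t(y-z)-G_t(y+z)$. Fix $t\ge1$ and a small $\gamma>0$, and put $R=t^\gamma$. By Lemma 6.1,

$$
U(\tau,y)\le e^{\lambda y+D(t)}\le C_\gamma e^{\lambda y/2}\qquad(\tau\le t,\ y\le-R).
$$

Compare $U$ with the solution of the heat equation on $y>-R$. Since $G^D_t(y,z)\le Cyz\,t^{-3/2}$ for $y,z\ge0$, we find for $|y|\le R$

$$
U(t,y)\le C_\gamma e^{-\lambda R/2}+\int_{-R}^\infty G_t^D(y+R,z+R)\,U_0(z)\,dz\le C_\gamma t^{-3/2+2\gamma}.
$$

For $y\ge R$ we have $k\le Ce^{-\lambda y}$. Since $\gamma$ is arbitrary, these three bounds give

$$
\int(1+|y|^3)\,k\,dy+\sup_{y\le0}U+\int_{-\infty}^0(1+|y|)\,U\,dy=O(t^{-3/2+}).\tag{6.5}
$$

The left side is bounded for $t\le1$.

Let $M_1(t)=\int yU\,dy$, so that $M_1'=-\int yk\,dy$. Define $M=M_1(T-1)/\sqrt{4\pi}$, taking the limit if $T=\infty$. Then $|M|\le C$ and

$$
M_1(t)=\sqrt{4\pi}\,M+O(t^{-1/2+}).
$$

Duhamel's formula gives

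$$
U(t,y)-U(t,-y)=\int G^D_t(y,z)U_0(z)\,dz-\int_0^t\!\!\int G^D_{t-\tau}(y,z)\,k(\tau,z)\,dz\,d\tau .
$$

We have $|G^D_\sigma(y,z)|\le C\min(\sigma^{-1/2},|z|/\sigma)$. By (6.5), the times $\tau\ge t/2$ therefore contribute $O(t^{-3/2+})$. For $0\le\tau\le t/2$, Taylor's formula and $\|G_t'''\|_\infty\le Ct^{-2}$ give

$$
G^D_{t-\tau}(y,z)=-2zG_t'(y)+O\big((|z|^3+\tau|z|)\,t^{-2}\big).
$$

Using (6.5) again, we obtain

$$
U(t,y)-U(t,-y)=-2M_1(t/2)\,G_t'(y)+O(t^{-3/2+}).
$$

Now $-2G_t'=yG_t/t=O(1/t)$, and $U$ is bounded on the negative half-line by (6.5). This proves the first formula in (6.4).

For the second formula, integrate the first over $0\le y\le t^{1/2+\gamma}$, and use (6.2) and (6.5) elsewhere.

Finally, (6.3) gives

$$
c\le N+M_1+\int y_-U\,dy=\sqrt{4\pi}\,M+O(t^{-1/2+}).
$$

Taking $t=t_0$ large shows that $M\ge c$. ∎

### 6.3. The front

Define

$$
m(t)=2\lambda t-\frac1\lambda\Big(D(t)+\frac32\log t-\log\frac M\lambda\Big).\tag{6.6}
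$$

**Proposition 6.3.** *For $t_0\le t\le T-1$, uniformly in $z\le t^{1/6}$,*

$$
F(t,m(t)+z)=\Phi(\lambda z)\big(1+O(t^{-1/6+})\big).\tag{6.7}
$$

*Proof.* We have $m(t)-2\lambda t=O(t^{0+})$, and the function $y\mapsto y_+e^{-y^2/4t}$ is $1$-Lipschitz. So (6.4) becomes

$$
e^{\lambda z}F(t,m(t)+z)=\lambda z_+e^{-z^2/4t}+O(t^{0+}),\tag{6.8}
$$

uniformly in $z$.

Fix a large $t$, and put $B=t^{1/6}$ and $t'=t-B^2\log^2t$. By (3.4), $\bar\varepsilon:=\sup_{[t',t]}\varepsilon\le Ct^{-1/2}$. Hence the straight line $\zeta(\tau)=m(t)-2\lambda(t-\tau)$ satisfies

$$
\zeta(\tau)-m(\tau)=O(t^{-1/6+})\qquad(t'\le\tau\le t).\tag{6.9}
$$

On $[t',t]\times(-\infty,B]$ set

$$
\tilde F(\tau,z)=F(\tau,\zeta(\tau)+z),\qquad \phi(z)=e^{\lambda z}\Phi(\lambda z),\qquad S=e^{\lambda z}\tilde F-\phi .
$$

We have $\phi''=\alpha_1\Phi(\lambda z)\phi$. Using $b=\alpha_1(1-F)-j$, with $j$ evaluated in the moving frame, we obtain

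$$
\mathcal LS=-j\phi,\qquad\mathcal L=\partial_\tau-\partial_z^2+\alpha_1\big(\tilde F+\Phi(\lambda z)\big)+j,\qquad 0\le j\le\bar\varepsilon .
$$

By (6.8), (6.9) and (1.2), we have $|S(t',z)|\le Ct$ for $z\le B$. The same estimates give $|S(\tau,B)|\le\omega\phi(B)$ on $[t',t]$, with a number $\omega=O(t^{-1/6+})$.

Consider

$$
\bar S=\big(\omega+\bar\varepsilon(\tau-t')\big)\phi(z)+2Ct\,e^{-(\tau-t')/B^2}\cos(z_+/B).
$$

Applied to the first term, $\mathcal L$ gives at least $\bar\varepsilon\phi$. The second term is $C^{1,1}$ in $z$, and $\mathcal L$ applied to it is nonnegative. For $z>0$ this holds because it is a positive solution of the heat equation. For $z<0$ it holds because $\alpha_1\Phi(0)\ge B^{-2}$.

Moreover, $\bar S\ge|S|$ on the parabolic boundary, since $\cos1>1/2$. The maximum principle gives $|S|\le\bar S$. At $\tau=t$ this reads

$$
|S(t,z)|\le O(t^{-1/6+})\,\phi(z)+2Ct\,e^{-\log^2t}.
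$$

On $[-\lambda^{-1}\log t,B]$ we have $\phi\ge c/t$, so (6.7) holds there. To the left of this interval, monotonicity and (1.2) show that both $F(t,m(t)+z)$ and $\Phi(\lambda z)$ equal $1+O(t^{-1/6+})$. ∎

By monotonicity, both $F(t,m(t)+z)$ and $\Phi(\lambda z)$ are $O(1/t)$ for $z\ge t^{1/6}$. Also, $\Phi'$ is bounded and negative. **Thus (1.3) holds for any $X$ satisfying $X(t)-m(t)=O(t^{-1/6+})$.**

## 7. Proof of Theorem 1

Let $\alpha_1<1$. By (3.4), $D(t)=D_\infty+O(e^{-ct})$ with $0\le D_\infty\le C$. Thus (6.6) gives (1.3).

**The learning front.** Fix $v\in(1+\alpha_1,2)$ and put $\delta=1-v/2$. By Lemma 3.2, the probability density $e^x\psi/E$ stochastically dominates the Gaussian with mean $2t-L$ and variance $2t$. Therefore

$$
\int_{-\infty}^{vt}e^xF\,dx\le e^{\delta vt}\int e^{(1-\delta)x}F\,dx=\frac{e^{\delta vt}}{1-\delta}\int e^{(1-\delta)x}\psi\,dx\le Ce^{-\delta^2t}E .\tag{7.1}
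$$

Since $v>2\lambda$, (2.2) gives $F(t,vt)\le Ce^{-ct}$. Splitting the integral at $vt$ and using $h\le\alpha_1F$, we get $\int e^xhF\,dx\le Ce^{-ct}E$. By (2.3) and (3.4),

$$
\log E(t)=(1+\alpha_1)t+n_\infty+O(e^{-ct}),\qquad|n_\infty|\le C.
$$

By (3.2), $\eta_\ell(t)<vt$ for $t\ge t_0$. By (3.1), $w\ge1-Ce^{-ct}-e^{-r(T-t)}$ on $x\ge vt$. Together with (7.1), this gives

$$
\big(1-Ce^{-ct}-e^{-r(T-t)}\big)E\le\int_{\eta_\ell}^\infty e^ywF\,dy=rI_c\,e^{\eta_\ell}\le E.
$$

Since $T-t\ge1$, we may take logarithms. This proves (1.4) with $y_\infty=n_\infty-\log(rI_c)$.

**The producers.** The upper bound in (1.5) is (3.4). For the lower bound we use the Feynman–Kac formula for $F$, the inequality $b\ge\alpha_1-\varepsilon-\alpha_1F$, and Jensen's inequality:

$$
\Pi(t)\ge e^{\alpha_1t-D(t)}\int_{-L-1}^{-L}G_t(\eta_\ell-y)\exp\Big(-\alpha_1\int_0^t\mathbb E\,F(\tau,\xi_\tau)\,d\tau\Big)dy .
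$$

Here $\xi$ is the Brownian bridge from $y$ to $\eta_\ell(t)$. The variable $\xi_\tau$ is Gaussian, with mean at least $(1+\alpha_1)\tau-C$ and variance at most $2\tau$.

By (2.2) and $F\le1$, we have $F(\tau,x)\le e^{-\sigma(x-2\lambda\tau-L)}$ for $0<\sigma\le\lambda$. Hence

$$
\mathbb E\,F(\tau,\xi_\tau)\le Ce^{-\sigma((1-\lambda)^2-\sigma)\tau},
$$

which is integrable in $\tau$ for small $\sigma$. It follows that

$$
\Pi(t)\ge ct^{-1/2}e^{\alpha_1t-(1+\alpha_1)^2t/4}=ct^{-1/2}e^{-(1-\alpha_1)^2t/4}.\qquad∎
$$

## 8. Proof of Theorem 2

Let $\alpha_1=\lambda=1$ and $t_0\le t\le T-1$. Put $B=t^{1/6}$. We write $O(\vartheta)$ for an error of size $O(t^{-1/6+})+O(e^{-r(T-t)})$.

**The payoff near the front.** By (6.4) and (6.6),

$$
E=e^{2t-D}N=2t\,e^{m}\big(1+O(t^{-1/2+})\big).
$$

By (6.7) and (1.2),

$$
\int_{-\infty}^{m+B}e^yF\,dy\le CB^2e^m\le Ct^{-2/3}E.
$$

By (3.1), $1-w\le C(te^{-B})^\theta+e^{-r(T-t)}$ on $y\ge m+B$. Therefore, for $z\le B$,

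$$
\big(1-Ct^{-2/3}-e^{-r(T-t)}\big)E\le r\,e^{m+z}I(t,m+z)\le E .
$$

Taking logarithms gives

$$
\log I(t,m+z)=\log\frac{2t}r-z+O(\vartheta)\qquad(z\le B).\tag{8.1}
$$

**The level sets of the strategy.** For $\sigma\in(0,1]$, define $z_\sigma$ by $I(t,m+z_\sigma)=1/\alpha'(\sigma)$. Then $s(t,x)<\sigma$ if and only if $x>m+z_\sigma$. In particular $\eta_\ell=m+z_1$.

Define $\sigma_t$ by $\alpha'(\sigma_t)=t$. Concavity gives

$$
\alpha'(1)\le\alpha'(\sigma)\le1/\sigma .\tag{8.2}
$$

Hence $\sigma_t\le1/t$, and the integral defining $K$ is finite.

By (8.1), $I(t,m+B)<1/t$. So $z_\sigma\le B$ for $\sigma\in[\sigma_t,1]$, and, uniformly in this range,

$$
z_\sigma=\log\frac{2t\alpha'(\sigma)}r+O(\vartheta).\tag{8.3}
$$

These points lie between $\log t-C$ and $2\log t+C$. By (6.7) and (1.2),

$$
F(t,m+z_\sigma)=\frac r{2t\alpha'(\sigma)}\Big(\log\frac{2t\alpha'(\sigma)}r+k_0+O(\vartheta)\log t\Big).\tag{8.4}
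$$

**The deficit.** Since $\alpha_1-\alpha(s)=\int_s^1\alpha'(\sigma)\,d\sigma$, Fubini's theorem gives the exact identity

$$
\varepsilon(t)=\int_0^1\alpha'(\sigma)\,F(t,m+z_\sigma)\,d\sigma .
$$

The range $\sigma<\sigma_t$ contributes at most $\alpha(\sigma_t)F(t,m+z_{\sigma_t})=O(t^{-2}\log t)$. On $[\sigma_t,1]$ we insert (8.4), and the prefactors $\alpha'(\sigma)$ cancel. By (8.2), extending the resulting integral to $(0,1)$ costs another $O(t^{-2}\log t)$. Thus

$$
\varepsilon(t)=\frac r{2t}\,(\log t+K)+O(t^{-7/6+})+O\Big(\frac{\log t}t\,e^{-r(T-t)}\Big).
$$

The two error terms have integrals $O(t^{-1/6+})$ and $O(t^{-1}\log t)$ over $[t,T-1]$. Hence there is $D_\infty\in[-C,C]$ such that

$$
D(t)=\frac r4\log^2t+\frac{rK}2\log t+D_\infty+O(t^{-1/6+}).
$$

By (6.6), $m(t)=X(t)+O(t^{-1/6+})$, where $X$ is as in Theorem 2 and $x_\infty=\log M-D_\infty$. This proves (1.3). Formulas (1.6) and (1.7) are (8.3) and (8.4) at $\sigma=1$. ∎
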